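# A short proof that primitivity preserving endomorphisms of free groups are automorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** D. Lee proved that an endomorphism of a free group of finite rank which sends primitive elements to primitive elements is an automorphism. We give a short proof by induction on the rank, using two classical facts: Whitehead's cut-vertex criterion and Kurosh's theorem on intersections with free factors.

## 1. Introduction

An element of a free group is *primitive* if it belongs to a basis. An endomorphism is *primitivity preserving* if the image of each primitive element is again primitive.

Write $F_n$ for the free group with basis $\{x_1,\dots,x_n\}$. Shpilrain [10] raised the question of whether such an endomorphism $\phi$ of $F_n$ must be an automorphism. Ivanov [6] and Shpilrain [11] settled rank two, and Ivanov also treated higher ranks when $\phi(F_n)$ contains two members of a basis. Lee [7] removed this assumption for all $n\ge 3$, by peak reduction and a long case analysis. We reprove her result, together with the case of rank two.

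**Theorem.** *For every $n\ge 1$, each primitivity preserving endomorphism $\phi$ of $F_n$ is an automorphism.*

The closest later work is that of Ascari [1, Theorem 4.1]. He shows that a finitely generated subgroup of $F_n$ is a free factor if all of its own primitive elements are primitive in $F_n$. This gives the Theorem once $\phi$ is known to be injective. It also covers subgroups of other ranks, which we do not consider. His proof rests on a refinement of Whitehead's algorithm, with an induction on word length inside the induction on rank, and with cases according to the letter by which a Whitehead automorphism acts.

These arguments for higher rank enlarge a free factor by one generator at a time, and must shorten the new generator while keeping the old ones fixed. We avoid this by descending from rank $n$ to rank $n-1$. Step A shows that $\phi$ maps $\langle x_1,\dots,x_{n-1}\rangle$ into a proper free factor. This allows Step B to apply the induction hypothesis. Only one generator then remains, and Step C determines its image from a single Whitehead graph.

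Let $u\neq 1$ be a cyclically reduced word in a basis $X$. Its *Whitehead graph* $\Phi_X(u)$ has vertex set $X^{\pm1}$, and an edge joining $p$ to $q^{-1}$ for each two-letter subword $pq$ of $u$, read cyclically. We call a graph *2-connected* if it is connected and stays connected when any one vertex is deleted. The two facts we quote are the following.

**Lemma 1** (Whitehead [13], Stallings [12]). *Let $F$ be a free group of finite rank and let $1\ne u\in F$. Then $u$ lies in no proper free factor of $F$ if and only if $F$ has a basis $X$ in which $u$ is cyclically reduced and $\Phi_X(u)$ is 2-connected.*

The "if" part is the cut-vertex lemma, of which [5] gives a short proof. For the "only if" part one takes a basis in which $u$ is shortest. Both parts are recorded in [3, Lemma 2.1 and Proposition 2.2] for rank at least two, and both are trivial in rank one. In particular, *in rank at least two, a cyclically reduced word with a 2-connected Whitehead graph is not primitive.*

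**Lemma 2** (Kurosh; see [8], or [1, Section 2]). *If $B$ is a free factor of $F_n$ and $K\le F_n$ is finitely generated, then $K\cap B$ is a free factor of $K$.*

For a nonempty basis $Y=\{y_1,\dots,y_m\}$ of a free group, put
$$z_Y=y_1^2y_2^2\cdots y_m^2 .$$
The graph $\Phi_Y(z_Y)$ is the cycle through $y_1^{-1},y_1,y_2^{-1},y_2,\dots,y_m^{-1},y_m$, so it is 2-connected. By Lemma 1, $z_Y$ lies in no proper free factor of $\langle Y\rangle$.

The idea of ruling out primitivity by means of a subword is that of Shpilrain's primitivity-blocking words [11]; see also Minsky [9]. In Step C we append a word whose Whitehead graph connects the generators already treated, as Ascari does in [1]. The conclusion of that step is related to Ivanov's theorem and to the antipode lemmas of Bestvina–Bridson [2, Theorem 4.5] and Bridson–Wade [4, Theorem 2.7]. None of these results is used below.

## 2. Proof of the Theorem

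We argue by induction on $n$. If $n=1$, then $\phi(x_1)=x_1^{\pm1}$ and there is nothing to prove. Let $n\ge2$, and put
$$A=\langle x_1,\dots,x_{n-1}\rangle,\qquad t=x_n,\qquad w=\phi(t).$$
For each $a\in A$, the set $\{x_1,\dots,x_{n-1},ta\}$ is a basis of $F_n$. Hence
$$\text{every element of the coset } w\,\phi(A) \text{ is primitive.}\tag{1}$$

### Step A

The subgroup $K=\phi(A)$ is finitely generated, and it is nontrivial because $\phi(x_1)$ is primitive. Choose a basis $Y$ of $K$ and put $u=z_Y$.

**Claim 1.** *The element $u$ lies in a proper free factor of $F_n$.*

*Proof of Claim 1.* Suppose not. By Lemma 1, $F_n$ has a basis $X$ in which $u$ is cyclically reduced and $\Phi_X(u)$ is 2-connected. Write all elements as reduced words in $X$, and let $|\cdot|$ denote length. Put $r=|w|+4$, and let $v$ be a cyclic reduction of $wu^r$. By (1), $v$ is primitive.

We check that a long subword of $u^r$ survives in $v$. In the cyclic word $wu^r$, cancel letters of $w$ against letters at the two ends of $u^r$ for as long as possible. This leaves a subword $P$ of $u^r$ with
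$$|P|\ge r|u|-|w|\ge 4|u|.$$
If some letter of $w$ remains, the cyclic word is now reduced. Otherwise it equals $P$, and we write $P$ letter by letter as $QP'Q^{-1}$ with $P'$ cyclically reduced. Here $|Q|<|u|$. Indeed, if $|Q|\ge|u|$, the first $|u|$ and the last $|u|$ letters of $P$ would be mutually inverse cyclic shifts of $u$, whereas no nontrivial element of a free group is conjugate to its inverse. So $|P'|>2|u|$.

In either case the cyclic word $v$ contains a subword of $u^r$ longer than $u$, and therefore contains every two-letter subword of the cyclic word $u$. Thus $\Phi_X(v)$ contains $\Phi_X(u)$ and has the same vertices, so it is 2-connected. By Lemma 1, this contradicts the primitivity of $v$. $\square$

Let $B$ be a proper free factor of $F_n$ containing $u$. By Lemma 2, $K\cap B$ is a free factor of $K$. It contains $z_Y$, so it is all of $K$. Hence
$$\phi(A)\le B.$$

### Step B

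Since $B$ is a free factor of rank at most $n-1$, some automorphism $\alpha$ of $F_n$ carries $B$ into $A$. Replacing $\phi$ by $\alpha\phi$, and $w$ by $\alpha(w)$, we may assume that $\phi(A)\le A$.

Let $a$ be primitive in $A$. Then $a$ is primitive in $F_n$, so $\langle\phi(a)\rangle$ is a nontrivial free factor of $F_n$. It lies in $A$, so by Lemma 2 it is a free factor of $A$. Thus $\phi|_A$ is a primitivity preserving endomorphism of $A$, and by induction
$$\phi|_A \text{ is an automorphism of } A.\tag{2}$$
Now (1) says that $wA$ consists of primitive elements. Since $awb$ is conjugate to $wba$, it follows that
$$\text{every element of } AwA \text{ is primitive.}\tag{3}$$

### Step C

**Claim 2.** $w\in At^{\pm1}A$.

*Proof of Claim 2.* Some element of $wA$ has exponent sum zero in each of $x_1,\dots,x_{n-1}$. This element is primitive, so its exponent sum in $t$ is $\pm1$, and the same is then true of $w$. Write $w$ in reduced form as
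$$w=a_0\,t^{\varepsilon_1}a_1\,t^{\varepsilon_2}\cdots a_{k-1}\,t^{\varepsilon_k}a_k,\qquad a_l\in A,\quad \varepsilon_l=\pm1,$$
where $a_l\neq1$ whenever $0<l<k$ and $\varepsilon_l\ne\varepsilon_{l+1}$. We must show that $k=1$.

Suppose that $k>1$. Since $\sum\varepsilon_l=\pm1$, both signs occur. So, setting $\varepsilon_{k+1}=\varepsilon_1$, we can find $i,j\in\{1,\dots,k\}$ with
$$(\varepsilon_i,\varepsilon_{i+1})=(1,-1),\qquad(\varepsilon_j,\varepsilon_{j+1})=(-1,1).$$

For $c,d\in A$, define $s$ by $t=csd$. Then $X=\{x_1,\dots,x_{n-1},s\}$ is a basis, and substitution gives
$$w=b_0\,s^{\varepsilon_1}b_1\,s^{\varepsilon_2}\cdots b_{k-1}\,s^{\varepsilon_k}b_k,\qquad b_l\in A.$$
For $0<l<k$ we have
$$b_l=da_ld^{-1}\ \text{ if }(\varepsilon_l,\varepsilon_{l+1})=(1,-1),\qquad b_l=c^{-1}a_lc\ \text{ if }(\varepsilon_l,\varepsilon_{l+1})=(-1,1).$$
In particular, the $b_l$ at these sign changes are nontrivial. Choose $d$ so that $b_i$ is cyclically reduced if $i<k$, and choose $c$ so that $b_j$ is cyclically reduced if $j<k$. Put $z=x_1^2\cdots x_{n-1}^2$, and consider
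$$v=s^{\varepsilon_1}b_1\,s^{\varepsilon_2}\cdots b_{k-1}\,s^{\varepsilon_k}z^2\in AwA .$$
This word is cyclically reduced. Read cyclically, it contains the subwords
$$z^2,\qquad s\,b\,s^{-1},\qquad s^{-1}b'\,s,$$
where $b$ and $b'$ are nontrivial cyclically reduced words in $A$. (Here $b=b_i$ if $i<k$ and $b=z^2$ if $i=k$; likewise for $b'$ and $j$.)

Because of the subword $z^2$, the graph $\Phi_X(v)$ contains the Whitehead graph of $z$, which is 2-connected on the vertices $x_1^{\pm1},\dots,x_{n-1}^{\pm1}$. If $b$ has first letter $p$ and last letter $q$, then the subword $sbs^{-1}$ joins $s$ to both $p^{-1}$ and $q$. These two vertices are distinct, since $b$ is cyclically reduced. In the same way, $s^{-1}b's$ joins $s^{-1}$ to two distinct vertices among $x_1^{\pm1},\dots,x_{n-1}^{\pm1}$.

A 2-connected graph remains 2-connected when a new vertex is joined to two distinct old ones. Hence $\Phi_X(v)$ is 2-connected, and $v$ is not primitive by Lemma 1. This contradicts (3). $\square$

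By (2) and Claim 2, $\phi$ sends $x_1,\dots,x_{n-1}$ to a basis of $A$ and sends $t$ into $At^{\pm1}A$. It therefore sends a basis of $F_n$ to a basis, and so is an automorphism. This proves the Theorem. $\square$
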